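\documentclass{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sharp bounds on the order of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of non-isolated vertices of a $\lambda$-intersecting $k$-graph that is not a sunflower, for all large $k$ and every $\lambda<k$. The bound is always asymptotically tight, and it is exact whenever the relevant projective plane exists. We also solve the problem asymptotically for hypergraphs whose edges have no common vertex. This answers a question of Cambie, Kim, Lee, Liu and Tran in the negative, and our construction disproves a conjecture attributed to Hall for every $\lambda\ge5$.
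\end{abstract}

\section{Introduction}\label{sec:intro}

Most extremal results on intersecting hypergraphs count edges. Cambie, Kim, Lee, Liu and Tran~\cite{CKLLT} recently took up the corresponding problems for vertices. Following them, we write $\ord(\calH)$ for the number of non-isolated vertices of a hypergraph $\calH$ and call it the \emph{order} of $\calH$. A \emph{$k$-graph} is a hypergraph all of whose edges have size $k$, and it is \emph{intersecting} if no two edges are disjoint.

An intersecting $k$-graph can have arbitrarily large order, so some further restriction is needed. One choice is to bound the degrees.

\begin{theorem}[\cite{CKLLT}]\label{thm:old-degree}
Every intersecting $k$-graph of maximum degree at most $\Delta$ has order at most $\frac14k^2\Delta+\frac32\binom{2k-2}{k-1}$.
\end{theorem}

It was suggested in~\cite{CKLLT} that a polynomial in $k$ should suffice in place of the binomial term. A linear term is enough, and we find the best one.

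\begin{theorem}\label{thm:degree}
Let $\Delta\ge2$. Every intersecting $k$-graph $\calH$ of maximum degree at most $\Delta$ satisfies
\[
\ord(\calH)\le \frac14k^2\Delta+\frac k2 .
\]
For each $\Delta\ge 2$, this bound is attained for infinitely many $k$.
\end{theorem}

Our main concern is a different restriction. For $1\le\lambda<k$, a $k$-graph is \emph{$\lambda$-intersecting} if any two distinct edges have exactly $\lambda$ common vertices. It is a \emph{sunflower} if these $\lambda$ vertices are the same for all pairs of edges. Throughout the paper we put
\[
\mu:=k-\lambda .
\]
Once sunflowers are excluded, both the number of edges and the order are bounded.

\begin{theorem}[Deza~\cite{Deza73,Deza74}]\label{thm:deza}
A $\lambda$-intersecting $k$-graph with more than $\max\{\lambda^2+\lambda+1,\ \mu^2+\mu+1\}$ edges is a sunflower.
\end{theorem}

\begin{theorem}[\cite{CKLLT}]\label{thm:old-main}
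A $\lambda$-intersecting $k$-graph that is not a sunflower has order at most $\frac4{27}\mu^3+O(\lambda\mu^2+\mu^{5/2})$.
\end{theorem}

Theorem~\ref{thm:old-main} is asymptotically tight for $\lambda=o(k)$. Its authors asked for the behaviour at larger $\lambda$, and for the exact maximum when $\lambda=1$. To \emph{pad} a hypergraph to a $k$-graph means to add new vertices of degree one to each edge until its size is $k$. Padding a projective plane of order $q\le k-1$ gives a $1$-intersecting $k$-graph with $(q^2+q+1)(k-q)$ vertices. The best choice of $q$ gives
\[
P(k):=(q^2+q+1)(k-q)=\frac4{27}k^3+O(k^2),\qquad\text{where } q=\Big\lfloor\frac{2k}3\Big\rfloor .
\]

\begin{theorem}\label{thm:one}
Every $1$-intersecting $k$-graph $\calH$ that is not a sunflower satisfies $\ord(\calH)\le P(k)$. For $k\ge4$, equality holds if and only if $\calH$ is a padded projective plane of order $\lfloor 2k/3\rfloor$.
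\end{theorem}

Our main theorem covers the whole range of $\lambda$ and has no error term.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and $1\le\lambda<k$. If $\calH$ is a $\lambda$-intersecting $k$-graph that is not a sunflower, then
\[
\ord(\calH)\le\max\big\{(\lambda+2)\mu,\ P(\mu+1)+\lambda-1\big\}.
\]
The first term is always attained. When the second term is strictly larger, it is attained if and only if there is a projective plane of order $\lfloor 2(\mu+1)/3\rfloor$.
\end{theorem}

In particular, the maximum is exactly $(\lambda+2)\mu$ once $\lambda\ge(\frac4{27}+o(1))\mu^2$. For smaller $\lambda$, little is lost when the plane is unavailable.

\begin{corollary}\label{cor:asymptotic}
For all $k\ge k_0$ and $1\le\lambda<k$, the maximum order of a $\lambda$-intersecting $k$-graph that is not a sunflower is
$\max\{(\lambda+2)\mu,\ \frac4{27}\mu^3\}+O(\mu^{2.05})$.
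\end{corollary}

We then turn to \emph{non-trivial} hypergraphs, those in which no vertex lies in every edge. Question~6.2 of~\cite{CKLLT} asks whether, for fixed $\lambda$, a non-trivial $\lambda$-intersecting $k$-graph has order at most $(1+o(1))\frac{4k^3}{27\lambda}$. The answer is negative for every $\lambda\ge2$: the maximum is $(\frac18+o(1))k^3$, whatever the value of $\lambda$. We determine the asymptotics also when $\lambda$ grows with $k$. Let
\[
\varphi(t):=\begin{cases}1/8 & \text{if } 0\le t\le 1/2,\\ t^2(1-t) & \text{if } 1/2\le t\le 2/3,\\ 4/27 & \text{if } t\ge 2/3.\end{cases}
\]

\begin{theorem}\label{thm:nontrivial}
For $\lambda\ge2$, the maximum order of a non-trivial $\lambda$-intersecting $k$-graph is
\[
\max\big\{(\lambda+2)\mu,\ (\varphi(\lambda/\mu)+o(1))\mu^3\big\},
\]
where $o(1)$ tends to $0$ as $\mu\to\infty$, uniformly in $\lambda$.
\end{theorem}

That question was modelled on a conjecture about the number of edges. Chowdhury~\cite{Chowdhury} attributes it to Hall, and we take its formulation from~\cite[Conjecture~6.1]{CKLLT}.

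\begin{conjecture}\label{conj:hall}
For each $\lambda$ and all sufficiently large $k$, every non-trivial $\lambda$-intersecting $k$-graph has at most $\frac{k(k-1)}{\lambda}+1$ edges.
\end{conjecture}

This is known for $\lambda\le3$; the case $\lambda=2$ is due to Hall and the case $\lambda=3$ to Chowdhury (see~\cite{CKLLT,Chowdhury}). We show that, in fact, the maximum does not decay with $\lambda$.

\begin{theorem}\label{thm:hall}
For fixed $\lambda\ge3$ and $k\to\infty$, the maximum number of edges of a non-trivial $\lambda$-intersecting $k$-graph lies between $(\frac14-o(1))k^2$ and $(\frac13+o(1))k^2$. In particular, Conjecture~\ref{conj:hall} is false for every $\lambda\ge5$.
\end{theorem}

Constants implied by $O(\cdot)$ are absolute unless a subscript indicates otherwise. We always discard isolated vertices.

\section{Hypergraphs with bounded degrees}\label{sec:degree}

In this section we prove Theorem~\ref{thm:degree}. The proof rests on a simple inequality that we use again later.

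\begin{lemma}\label{lem:count}
Let $\calH$ be a hypergraph, not necessarily uniform, with maximum degree at most $\Delta$. Then
\[
\ord(\calH)\le\sum_{e}|e|-\frac1\Delta\sum_{e\ne f}|e\cap f|,
\]
where the second sum is over ordered pairs of edges. Equality holds if and only if every degree is $1$ or $\Delta$.
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_v\big(d(v)-d(v)(d(v)-1)/\Delta\big)$, where $d(v)$ is the degree of $v$. Each summand equals $1+(d(v)-1)(1-d(v)/\Delta)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\calH$ have $m$ edges. Lemma~\ref{lem:count} gives $\ord(\calH)\le km-m(m-1)/\Delta$, so
\[
4\Delta\cdot\ord(\calH)\le 4m(k\Delta+1-m)\le(k\Delta+1)^2 .
\]
The left-hand side is divisible by $\Delta$ and the right-hand side is not. Hence $4\Delta\cdot\ord(\calH)\le(k\Delta+1)^2-1$, which is the stated bound.

For sharpness, let $j$ be large, $m=\Delta(\Delta-1)j+1$ and $k=2(\Delta-1)j$. By Wilson's theorem~\cite{Wilson}, a $2$-$(m,\Delta,1)$ design exists whenever $m\equiv1\pmod{\Delta(\Delta-1)}$ is large enough. Its dual is a $1$-intersecting $\Delta j$-graph with $m$ edges and $mj$ vertices, all of degree $\Delta$. Padding it to a $k$-graph gives order $mj+m(k-\Delta j)=mk/2=k^2\Delta/4+k/2$.
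\end{proof}

\section{The case $\lambda=1$}\label{sec:one}

We next prove Theorem~\ref{thm:one}, to which Theorem~\ref{thm:main} will be reduced. The idea is to play two bounds against each other. Both are dual forms of familiar counts for pairwise balanced designs; Davoodi, Javadi and Omoomi~\cite{DJO} combine similar counts to bound the sum of the block sizes.

\begin{lemma}\label{lem:two}
Let $\calH$ be a $1$-intersecting $k$-graph that is not a sunflower, with $m$ edges and maximum degree $\tau$. Then $2\le\tau\le k$, and
\begin{align}
\ord(\calH)&\le m\Big(k-\frac{m-1}{\tau}\Big),\label{eq:first}\\
\ord(\calH)&\le m(k-\tau)+\tau^2-\tau+1.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Clearly $\tau\ge2$, and \eqref{eq:first} is a special case of Lemma~\ref{lem:count}. Let $v$ have degree $\tau$. The edges through $v$ cover $1+\tau(k-1)$ vertices. Each of the other $m-\tau\ge1$ edges contains exactly $\tau$ of these vertices. Hence $\tau\le k$ and $\ord(\calH)\le1+\tau(k-1)+(m-\tau)(k-\tau)$, which is~\eqref{eq:second}.
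\end{proof}

Put $g_k(j)=(j^2+j+1)(k-j)$. For $k\ge2$ and integers $j\ge1$, the difference
\begin{equation}\label{eq:difference}
g_k(j)-g_k(j-1)=j(2k+1-3j)-1
\end{equation}
is positive if $j\le 2k/3$ and negative otherwise. So among the non-negative integers, $g_k$ attains its maximum $P(k)$ only at $q=\lfloor2k/3\rfloor$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $m$ and $\tau$ be as in Lemma~\ref{lem:two}. Suppose first that $\tau\le(k+1)/2$, so that $k\ge3$. Theorem~\ref{thm:degree} gives $\ord(\calH)\le(k^3+k^2+4k)/8$. On the other hand, $g_k(\lceil k/2\rceil)$ equals $(k^3+2k^2+4k)/8$ for even $k$ and $(k^3+3k^2+3k-7)/8$ for odd $k$. Thus $\ord(\calH)<g_k(\lceil k/2\rceil)\le P(k)$.

Now let $\tau\ge k/2+1$, and put $M=\tau^2-\tau+1$. At $m=M$, the right-hand sides of \eqref{eq:first} and \eqref{eq:second} both equal $g_k(\tau-1)$. The right-hand side of \eqref{eq:second} is non-decreasing in $m$. That of \eqref{eq:first} changes by $k-2m/\tau$ when $m$ is replaced by $m+1$, and this is negative for $m\ge M$. Using \eqref{eq:second} for $m\le M$ and \eqref{eq:first} for $m>M$, we get $\ord(\calH)\le g_k(\tau-1)\le P(k)$.

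Suppose that $k\ge4$ and $\ord(\calH)=P(k)$. Then $\tau=q+1<k$, so the right-hand side of \eqref{eq:second} is strictly increasing in $m$. This forces $m=M=q^2+q+1$, with equality in~\eqref{eq:first}. By Lemma~\ref{lem:count}, every degree is $1$ or $q+1$. Each edge therefore has $(m-1)/q=q+1$ vertices of degree $q+1$. Deleting the vertices of degree one leaves the dual of a $2$-$(q^2+q+1,q+1,1)$ design, that is, a projective plane of order $q$. Conversely, a padded plane of order $q$ has $P(k)$ vertices.
\end{proof}

\section{General $\lambda$}\label{sec:general}

In this section we prove Theorem~\ref{thm:main}. We begin with the two extremal constructions, the second of which is essentially that of~\cite{CKLLT}.

\begin{proposition}\label{prop:basic}
Let $1\le\lambda<k$.
\begin{enumerate}[(i)]
\item There is a non-trivial $\lambda$-intersecting $k$-graph of order $(\lambda+2)\mu$.
\item If there is a projective plane of order $q\le\mu$, then there is a $\lambda$-intersecting $k$-graph of order $g_{\mu+1}(q)+\lambda-1$ that is not a sunflower.
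\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take all $(\lambda+1)$-subsets of a $(\lambda+2)$-set and pad them to size $k$. For (ii), pad the plane to a $(\mu+1)$-graph and add the same $\lambda-1$ new vertices to every edge.
\end{proof}

For the upper bound, we complement at the vertices of large degree. This is natural when the edges are viewed as an equidistant code, as in Deza's work~\cite{Deza73}. The following notation is used for the rest of the paper.

Let $\calH$ be a $\lambda$-intersecting $k$-graph that is not a sunflower, with edges $e_1,\dots,e_m$. Then $m\ge3$, and the number $c$ of vertices lying in all edges satisfies $c\le\lambda-1$. Let $B$ be the set of vertices of degree greater than $m/2$, and define
\[
X_i=e_i\sd B,\qquad a_i=|X_i|-\mu,\qquad b_i=|X_i\cap B|=|B\setminus e_i|,\qquad n=\Big|\bigcup_iX_i\Big|.
\]
From now on $d(v)$ denotes the number of sets $X_i$ containing $v$. Thus $d(v)\le m/2$, and $d(v)=0$ exactly when $v$ lies in all edges of $\calH$. In particular $\ord(\calH)=n+c$. Since $|X_i|=k-|B|+2b_i$ and $|X_i\sd X_j|=|e_i\sd e_j|=2\mu$, we have
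\begin{equation}\label{eq:ab}
a_i=\lambda-|B|+2b_i\qquad\text{and}\qquad |X_i\cap X_j|=\frac{a_i+a_j}2\quad(i\ne j).
\end{equation}
So all the $a_i$ have the same parity. Counting $\sum_{i<j}|X_i\sd X_j|$ by vertices gives
\begin{equation}\label{eq:cuts}
\sum_v d(v)(m-d(v))=\mu m(m-1).
\end{equation}
We call $\calH$ \emph{degenerate} if the sets $X_i$ are pairwise disjoint.

\begin{lemma}\label{lem:degenerate}
If $\calH$ is degenerate, then $m\le\lambda+2$ and $\ord(\calH)\le(\lambda+2)\mu$. Otherwise $n<\mu m$ and $m\le\mu^2+\mu+2$.
\end{lemma}

\begin{proof}
Suppose that $\calH$ is degenerate. By \eqref{eq:ab} and $m\ge3$, all $a_i$ are zero, and all $b_i$ have the same value $b$. Then $|B|=c+mb$, so $\lambda=c+(m-2)b$. As $c<\lambda$, we get $b\ge1$ and $m\le\lambda+2-c$. Hence $\ord(\calH)=c+m\mu\le(\lambda+2)\mu$.

Suppose that $\calH$ is not degenerate. Each of the $n$ vertices with $d(v)\ge1$ contributes at least $m-1$ to \eqref{eq:cuts}. Some vertex has $2\le d(v)\le m/2$ and contributes more, so $n<\mu m$. The sets $e_i\sd e_1$ with $i\ge2$ form a $\mu$-intersecting $2\mu$-graph. If it were a sunflower, each vertex would lie in $0$, $1$ or $m-1$ of these sets, and then $d(v)\le1$ for all $v$. So Theorem~\ref{thm:deza} gives $m-1\le\mu^2+\mu+1$.
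\end{proof}

The next lemma shows that, when there are many edges, almost all the $X_i$ have the same size. The degree estimate in it is classical (see~\cite{Deza73}, and~\cite[Section~4]{CKLLT} for a version due to McCarthy and Vanstone). We obtain the concentration of the sizes by testing the same quadratic inequality on the centroid.

\begin{lemma}\label{lem:concentration}
Let $\mu$ be sufficiently large, and let $\calH$ be non-degenerate with $m\ge\mu^2/10$. Then $d(v)\le\mu+40$ for all $v$, and there is an integer $s\ge1$ with
\begin{equation}\label{eq:concentration}
\sum_i|a_i-s|=O(\mu)\qquad\text{and}\qquad n\le m\Big(\mu-\frac{sm}{\mu}\Big)+O(\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_i$ be the indicator vector of $X_i$, and let $\bar x$ and $\bar a$ be the averages of the $x_i$ and the $a_i$. By \eqref{eq:ab} we have $\langle x_i,x_j\rangle=\mu\delta_{ij}+(a_i+a_j)/2$. Averaging gives
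\[
\langle x_i,\bar x\rangle=\frac\mu m+\frac{a_i+\bar a}2,\qquad \|\bar x\|^2=\frac\mu m+\bar a,\qquad \langle x_i-\bar x,x_j-\bar x\rangle=\mu\delta_{ij}-\frac\mu m .
\]
The Gram matrix of the vectors $x_i-\bar x$ thus has largest eigenvalue $\mu$. Hence every vector $z$ satisfies
\begin{equation}\label{eq:bessel}
\sum_i\langle x_i-\bar x,z\rangle^2\le\mu\|z\|^2 .
\end{equation}
Taking for $z$ the coordinate vector of $v$ gives $d(v)(m-d(v))\le\mu m$. Since $d(v)\le m/2$, this yields first $d(v)\le2\mu$ and then $d(v)\le\mu+d(v)^2/m\le\mu+40$.

By \eqref{eq:cuts} we have $\sum_vd(v)\le2\mu m$, so $\|\bar x\|^2=\sum_vd(v)^2/m^2\le2\mu(\mu+40)/m=O(1)$. In particular $\bar a=O(1)$. Taking $z=\bar x$ in \eqref{eq:bessel} gives
\[
\sum_i(a_i-\bar a)^2\le4\mu\|\bar x\|^2=O(\mu).
\]
Among the integers with the parity of the $a_i$, let $s$ be one nearest to $\bar a$. Then $s=O(1)$ and $|a_i-s|\le2|a_i-\bar a|$. As $a_i-s$ is even, $|a_i-s|\le(a_i-s)^2/2\le2(a_i-\bar a)^2$. This proves the first part of \eqref{eq:concentration}.

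In particular, $a_i=s$ for $m-O(\mu)$ indices, and so $s\ge0$ by \eqref{eq:ab}. Suppose that $s=0$. The sets $X_i$ with $a_i=0$ are pairwise disjoint. As $\calH$ is non-degenerate, some $a_j$ is positive, and then $X_j$ meets all these sets. So $m-O(\mu)\le|X_j|=O(\mu)$, a contradiction. Hence $s\ge1$.

Finally, $m=O(\mu^2)$ by Lemma~\ref{lem:degenerate}, and $\sum_ia_i=sm+O(\mu)$. Lemma~\ref{lem:count}, applied to the sets $X_i$, gives
\[
n\le m\mu+\sum_ia_i-\frac{m-1}{\mu+40}\sum_ia_i=m\mu-\frac{sm^2}{\mu}+O(\mu^2).\qedhere
\]
\end{proof}

In the situation of Lemma~\ref{lem:concentration}, we call $X_i$ \emph{ordinary} if $a_i=s$. Let $\calG$ be the hypergraph formed by the ordinary sets, let $m'=m-O(\mu)$ be its number of edges, and let $\tau$ be its maximum degree. Since $\tau\le\mu+40<m'$, it is not a sunflower. The next lemma describes all hypergraphs with $n$ noticeably larger than $\mu^3/8$.

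\begin{lemma}\label{lem:structure}
There is an absolute constant $C>0$ with the following property. Let $\mu$ be sufficiently large, and let $\calH$ be non-degenerate with $n>\mu^3/8+C\mu^2$. Then Lemma~\ref{lem:concentration} applies, and
\begin{enumerate}[(i)]
\item $s=1$, so that $\calG$ is a $1$-intersecting $(\mu+1)$-graph;
\item $m'>(\mu+3)\tau/2$;
\item at most one set $X_j$ is not ordinary, and such a set has $a_j=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:degenerate} gives $m>n/\mu>\mu^2/8$, so Lemma~\ref{lem:concentration} applies. By \eqref{eq:concentration} we have $n\le\mu^3/(4s)+O(\mu^2)$, which proves (i) if $C$ is large enough.

By \eqref{eq:concentration}, the non-ordinary sets have total size $O(\mu^2)$. If (ii) failed, Lemma~\ref{lem:two} would give
\[
n\le\ord(\calG)+O(\mu^2)\le\frac{\mu+3}2\,\tau(\mu+1-\tau)+O(\mu^2)\le\frac{\mu^3}8+O(\mu^2),
\]
which is impossible for large $C$.

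All $a_j$ are odd. If $a_j\ge3$, then $X_j$ meets every ordinary set in $(1+a_j)/2$ vertices. Counting incidences gives $m'(1+a_j)/2\le(\mu+a_j)\tau$, so
\[
m'\le2\tau\,\frac{\mu+a_j}{1+a_j}\le\frac{(\mu+3)\tau}2,
\]
contrary to (ii). Hence every non-ordinary set has $a_j\le-1$. Since $a_i+a_j\ge0$ for all $i\ne j$, statement (iii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The claims that the two terms can be attained follow from Proposition~\ref{prop:basic}. It remains to prove the upper bound, and to find a projective plane when $\ord(\calH)=P(\mu+1)+\lambda-1>(\lambda+2)\mu$. By Lemma~\ref{lem:degenerate}, we may assume that $\calH$ is non-degenerate. Fix $\mu_0\ge3$ such that, for all $\mu\ge\mu_0$, Lemma~\ref{lem:structure} holds and $\mu^3/8+C\mu^2<P(\mu+1)$.

Suppose first that $\mu<\mu_0$. Lemma~\ref{lem:degenerate} gives
\[
\ord(\calH)=n+c\le\mu(\mu^2+\mu+2)+\lambda-2 .
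\]
For $\mu=1$, the right-hand side equals $(\lambda+2)\mu$. For $\mu\ge2$, it is less than $(\lambda+2)\mu$ provided that $k_0$ is large enough, because $\lambda>k_0-\mu_0$.

Now let $\mu\ge\mu_0$. If $n\le\mu^3/8+C\mu^2$, then $\ord(\calH)<P(\mu+1)+\lambda-1$. So we may assume that Lemma~\ref{lem:structure} applies. It suffices to find a $1$-intersecting $(\mu+1)$-graph $\calG^*$, not a sunflower, with
\begin{equation}\label{eq:reduction}
\ord(\calH)\le\ord(\calG^*)+\lambda-1 .
\end{equation}
Indeed, Theorem~\ref{thm:one} then gives the upper bound, and it gives the plane in the case of equality.

If every $X_i$ is ordinary, then $n=\ord(\calG)$ and we take $\calG^*=\calG$. Otherwise we may assume that $a_1=-1$ and $a_i=1$ for all $i\ge2$. By \eqref{eq:ab}, the set $X_1$ has size $\mu-1$ and is disjoint from $V(\calG)$, and $b_i=b_1+1$ for $i\ge2$. Put $T=B\cap V(\calG)$, so that every edge of $\calG$ has exactly $b_1+1$ vertices in $T$. We have $|B|=c+b_1+|T|$ and $-1=\lambda-|B|+2b_1$. Therefore $c=\lambda+1+b_1-|T|$, and
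\begin{equation}\label{eq:exceptional}
\ord(\calH)=\ord(\calG)+\mu-1+c=\ord(\calG)+\lambda-1+\big(\mu+1+b_1-|T|\big).
\end{equation}
If $|T|\ge\mu+1+b_1$, we again take $\calG^*=\calG$. So let $|T|\le\mu+b_1$. Counting incidences between $T$ and the edges of $\calG$ gives $(b_1+1)m'\le(\mu+b_1)\tau$. For $b_1\ge1$ this implies $m'\le(\mu+1)\tau/2$, contrary to Lemma~\ref{lem:structure}(ii). Hence $b_1=0$, and $T$ meets each edge of $\calG$ exactly once. Let $\calG^*$ be obtained from $\calG$ by adding one edge, consisting of $T$ and $\mu+1-|T|$ new vertices. Then $\calG^*$ is a $1$-intersecting $(\mu+1)$-graph and not a sunflower, and \eqref{eq:exceptional} shows that \eqref{eq:reduction} holds. \qed

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
We have $P(\mu+1)=\frac4{27}\mu^3+O(\mu^2)$, and the second term in Theorem~\ref{thm:main} can exceed the first only if $\lambda=O(\mu^2)$. This gives the upper bound.

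For the lower bound, Proposition~\ref{prop:basic}(i) lets us assume that $\mu$ is large. Put $q=\lfloor2(\mu+1)/3\rfloor$. By the theorem of Baker, Harman and Pintz~\cite{BHP}, there is a prime $p$ with $q-q^{0.525}\le p\le q$. Summing \eqref{eq:difference} over $p<j\le q$ gives $g_{\mu+1}(q)-g_{\mu+1}(p)\le3q(q-p)^2=O(\mu^{2.05})$. Now apply Proposition~\ref{prop:basic}, using a plane of order $p$ in part (ii).
\end{proof}

\section{Non-trivial hypergraphs}\label{sec:nontrivial}

In this section we prove Theorems~\ref{thm:nontrivial} and~\ref{thm:hall}, starting with three constructions. For a prime $q$, let $\calA_q$ be the hypergraph on $\F_q^2\cup\{\infty_\alpha:\alpha\in\F_q\}$ with edges
\[
\{(x,\alpha x+\beta):x\in\F_q\}\cup\{\infty_\alpha\}\qquad(\alpha,\beta\in\F_q).
\]
It is a $1$-intersecting $(q+1)$-graph with $q^2$ edges and maximum degree $q$. Each vertical line $V_j=\{j\}\times\F_q$ meets each of its edges exactly once.

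The first construction adds $\lambda-1$ common vertices to $\calA_q$, and then destroys each of them with a single extra edge.

\begin{proposition}\label{prop:simple}
Let $q$ be a prime, $2\le\lambda\le q/2+1$ and $k\ge2q+\lambda+1$. Then there is a non-trivial $\lambda$-intersecting $k$-graph with $q^2+\lambda-1$ edges and order at least $q^2(\mu-q)$.
\end{proposition}

\begin{proof}
Let $W=\{w_1,\dots,w_{\lambda-1}\}$ and $Z$ be disjoint sets of new vertices, with $|Z|=3$. Take the sets
\[
L\cup W\quad(L\in E(\calA_q))\qquad\text{and}\qquad V_{2j-2}\cup V_{2j-1}\cup Z\cup(W\setminus\{w_j\})\quad(1\le j\le\lambda-1).
\]
Two sets of the first kind share $1+(\lambda-1)$ vertices, two sets of different kinds share $2+(\lambda-2)$, and two sets of the second kind share $3+(\lambda-3)$. No vertex lies in all the sets. Their sizes are $q+\lambda$ and $2q+\lambda+1$, so we can pad them to size $k$. Each set of the first kind receives $\mu-q$ new vertices.
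\end{proof}

For example, $q=23$ gives a non-trivial $5$-intersecting $52$-graph with $533$ edges, whereas $52\cdot51/5+1<532$.

With $q$ close to $\mu/2$, Proposition~\ref{prop:simple} reaches $\lambda$ up to about $\mu/4$. To reach $\mu/2$, we replace each pair of vertical lines by a horizontal and a vertical line. The point where they cross is broken up with a much smaller plane, a standard operation in design theory.

\begin{proposition}\label{prop:cross}
Let $q\ge5$ and $p$ be primes with $p^2\ge q$ and $2q+2p\le\mu+3$, and let $2\le\lambda\le q+1$. Then there is a non-trivial $\lambda$-intersecting $k$-graph of order at least $q(q-2)(\mu-q-p)$.
\end{proposition}

\begin{proof}
For each $z\in\F_q$, take a copy of $\calA_p$ on new vertices. In this copy choose distinct edges $K_{z,\alpha}$ for $\alpha\in\F_q\setminus\{0,1\}$, and let $Y_z$ be the union of two vertical lines. Then $|Y_z|=2p$ and $|Y_z\cap K_{z,\alpha}|=2$. Let $u$ be one more new vertex. For $z,j\in\F_q$ and $\alpha\in\F_q\setminus\{0,1\}$, put
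\begin{align*}
C_{z,\alpha}&=\{(x,z+\alpha(x-z)):x\ne z\}\cup\{\infty_\alpha\}\cup K_{z,\alpha},\\
D_j&=\{(j,y):y\ne j\}\cup\{(x,j):x\ne j\}\cup Y_j\cup\{u\}.
\end{align*}
The line of slope $\alpha$ through $(z,z)$ contains no other point of the diagonal. Therefore two distinct sets $C_{z,\alpha}$ and $C_{z',\alpha'}$ share exactly one vertex. It lies in the copy of $\calA_p$ if $z=z'$, it is $\infty_\alpha$ if $\alpha=\alpha'$, and it is an off-diagonal point of $\F_q^2$ otherwise. Similarly $|C_{z,\alpha}\cap D_j|=2$: the two vertices lie in $Y_j$ if $z=j$, and in $\F_q^2$ otherwise. For $i\ne j$ we have $D_i\cap D_j=\{(i,j),(j,i),u\}$.

Choose $J\subseteq\F_q$ with $|J|=\lambda-1$, and a set $W=\{w_j:j\in J\}$ of new vertices. As in the previous proof, the sets $C_{z,\alpha}\cup W$ together with the sets $D_j\cup(W\setminus\{w_j\})$, $j\in J$, are $\lambda$-intersecting. They have no common vertex, since a vertex outside $W$ lies in at most $q$ of the $q(q-2)$ sets $C_{z,\alpha}$. Their sizes are $q+p+\lambda$ and $2q+2p+\lambda-3$, both at most $k$. Padding adds $\mu-q-p$ vertices to each of the $q(q-2)$ sets of the first kind.
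\end{proof}

For larger $\lambda$, we can make every edge miss one vertex of large degree.

\begin{proposition}\label{prop:flip}
Let $q<\mu$ be a prime with $q\le\lambda+1\le q^2$. Then there is a non-trivial $\lambda$-intersecting $k$-graph of order at least $(q^2-q)(\mu-q)$.
\end{proposition}

\begin{proof}
Write $\lambda+1=(q-1)(i+1)+r$ with $0\le i\le q-1$ and $1\le r\le q$. Delete from $\calA_q$ all but $r$ of the edges of slope $0$, and pad the rest to a $(\mu+1)$-graph $\calA$. Let $T$ consist of one padding vertex from each edge with slope in $\{0,\dots,i\}$, together with the vertices $\infty_\alpha$ for the other slopes $\alpha$. Then $|T|=r+iq+(q-1-i)=\lambda+1$, and $T$ meets each edge of $\calA$ exactly once.

The sets $e\sd T$, for $e\in E(\calA)$, have size $\mu+\lambda=k$. Their pairwise symmetric differences have size $2\mu$, so they are $\lambda$-intersecting. Each vertex of $\calA$ lies in some but not all edges of $\calA$, and hence in some but not all of the new sets. So the new hypergraph is non-trivial, and its order is $\ord(\calA)\ge(q^2-q)(\mu-q)$.
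\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
We start with the lower bound. Proposition~\ref{prop:basic}(i) gives $(\lambda+2)\mu$. Choose a prime $p$ with $\sqrt\mu\le p\le2\sqrt\mu$, and let $q_0$ be the largest prime with $2q_0+2p\le\mu+3$. By the Prime Number Theorem, $q_0=(\frac12-o(1))\mu$. If $\lambda\le q_0+1$, then $\varphi(\lambda/\mu)=1/8$, and Proposition~\ref{prop:cross} gives order $(\frac18-o(1))\mu^3$ or more.

If $\lambda>q_0+1$, let $q\ge q_0$ be the largest prime not exceeding $\min\{\lambda,2\mu/3\}$. Then $(q^2-q)(\mu-q)=(\varphi(\lambda/\mu)+o(1))\mu^3$, so Proposition~\ref{prop:flip} finishes the case $\lambda+1\le q^2$. In the remaining case, $(\lambda+2)\mu\ge(\frac14-o(1))\mu^3$ is the larger of the two terms.

For the upper bound, let $\calH$ be non-trivial. Then $\calH$ is not a sunflower, $c=0$ and $\ord(\calH)=n$. By Lemma~\ref{lem:degenerate}, and because $\varphi\ge1/8$, we may assume that Lemma~\ref{lem:structure} applies. By \eqref{eq:ab}, all ordinary sets have the same value $b_i=b$, and $|B|=\lambda-1+2b$.

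Suppose that $b=0$. A non-ordinary set would have $b_j=-1$, so there is none. Then the $\lambda-1\ge1$ vertices of $B$ lie in all edges, a contradiction. Hence $b\ge1$. Counting incidences between $B$ and the ordinary sets gives $bm'\le(\lambda-1+2b)\tau$. Together with Lemma~\ref{lem:structure}(ii), this shows that $\rho:=m'/\tau$ satisfies
\[
\mu/2<\rho\le\lambda+1 .
\]
Since $n\le\ord(\calG)+\mu$ and $m'=O(\mu^2)$, the two bounds of Lemma~\ref{lem:two} give
\[
n\le\rho\tau\big(\mu-\max\{\rho,\tau\}\big)+O(\mu^2).
\]
As $n>\mu^3/8$, we have $\rho<\mu$. If $\tau\le\rho$, the main term is clearly at most $\rho^2(\mu-\rho)$. The same is true if $\tau>\rho$, because $x(\mu-x)$ decreases for $x\ge\mu/2$. For $t\ge1/2$, the maximum of $y^2(1-y)$ over $1/2\le y\le t$ is $\varphi(t)$. Since $\varphi$ is Lipschitz, we conclude that
\[
n\le\varphi\Big(\frac{\lambda+1}\mu\Big)\mu^3+O(\mu^2)=\varphi(\lambda/\mu)\mu^3+O(\mu^2).\qedhere
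\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
The lower bound follows from Proposition~\ref{prop:simple}, with $q$ the largest prime not exceeding $(k-\lambda-1)/2$.

For the upper bound, let $\calH$ be non-trivial with $m\ge\mu^2/10$. It is non-degenerate by Lemma~\ref{lem:degenerate}, so Lemma~\ref{lem:concentration} applies. Since $n\ge0$, inequality \eqref{eq:concentration} gives $sm\le\mu^2+O(\mu)$. We may therefore assume that $s\in\{1,2\}$.

All ordinary sets have the same value $b_i=b$, and $|B|=\lambda-s+2b$. If $b\ge1$, then $bm'\le|B|\tau$ gives $m'\le(\lambda+1)\tau=O_\lambda(\mu)$, a contradiction. So $b=0$ and $|B|=\lambda-s\ge1$. As $\calH$ is non-trivial, some $b_j$ is positive. For any such $j$, the set $X_j$ has size $\mu+s+2b_j$ and meets each ordinary set in $s+b_j$ vertices. Since $b_j\le|B|<\lambda$, we get
\[
(s+b_j)m'\le(\mu+s+2b_j)(\mu+40)=\mu^2+O_\lambda(\mu).
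\]
This proves the bound unless $s=1$ and every $b_j$ is at most $1$.

In that case $|B|=\lambda-1\ge2$, so non-triviality gives two indices $i\ne j$ with $b_i=b_j=1$. Then $|X_i\cap X_j|=3$ and $|X_i\setminus X_j|=|X_j\setminus X_i|=\mu$. At most $3\tau$ ordinary sets meet $X_i\cap X_j$. Every other ordinary set contains four pairs from $(X_i\setminus X_j)\times(X_j\setminus X_i)$, and no pair lies in two ordinary sets. Hence $m'\le\mu^2/4+3\tau$, and $m\le\mu^2/4+O(\mu)$.
\end{proof}

\section{Concluding remarks}

Every integer $q\ge3$ has the form $\lfloor2k/3\rfloor$ with $k\ge4$. By Theorem~\ref{thm:one}, a formula for the maximum order valid for all $k$, even for $\lambda=1$, would therefore decide for which orders projective planes exist. The other restriction in Theorem~\ref{thm:main}, namely $k\ge k_0$, excludes finitely many pairs $(k,\lambda)$. For $\lambda=1$ it is unnecessary, but we have not been able to remove it for $\lambda\ge2$.

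For the number of edges, a gap remains in Theorem~\ref{thm:hall}, and the case $\lambda=4$ of Conjecture~\ref{conj:hall} is not settled here. The proof of Theorem~\ref{thm:hall} shows where the difficulty lies. The cases $s\ge4$, $s=3$ with $\lambda\ge4$, and $s=1$ with $\lambda\ge4$ would have to be separated from the case $s=2$, in which almost all the sets $X_i$ form a $2$-intersecting hypergraph and our count gives only the constant $1/3$.

\begin{question}
For fixed $\lambda\ge4$, does every non-trivial $\lambda$-intersecting $k$-graph have at most $(\frac14+o(1))k^2$ edges?
\end{question}

\end{document}
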